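# Prescribing the arithmetical complexity of binary Toeplitz words

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all real $\beta>1$ and $C>0$ we construct a binary Toeplitz word whose arithmetical complexity is asymptotic to $Cn^\beta$. We also realize every regularly varying function of index greater than $2$, and all sufficiently regular superpolynomial functions up to $\exp(ne^{-(\log n)^c})$. Together with a recent bound in Szemerédi's theorem, this determines exactly which superquadratic logarithmico-exponential functions are asymptotic to the arithmetical complexity of a binary word.

## 1. Introduction

For an infinite word $w=w(1)w(2)\cdots$ over a finite alphabet, put
$$\mathcal A_n(w)=\{w(x)w(x+y)\cdots w(x+(n-1)y):x,y\ge1\},\qquad a_w(n)=|\mathcal A_n(w)|.$$
The function $a_w$ is the *arithmetical complexity* of $w$ [AFF]. The word is *Toeplitz* if for every $m$ there is $p\ge1$ with $w(m+tp)=w(m)$ for all $t\ge0$.

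### Previous results

Cassaigne, Frid and Petrov [CFP] constructed words on $d$ letters with $a_w(n)\sim Cn^{1+\alpha}$. Here $\prod_{q\in Q}(1-q^{-\alpha})=1-1/d$ for a finite set $Q$ of at least two primes, and $C$ is determined by $Q$ and $d$. This gives countably many growth rates. On two letters their exponents are below $2.73$.

Frid [Fr] obtained the orders of growth $\Theta(n\,p_u(\lceil\log_q n\rceil))$, where $q\ge3$ is prime and $p_u$ is the subword complexity of any word on the same alphabet. These are bounds up to constants, and on two letters they are $O(n^{1+\log_32})$.

Sturmian words have cubic arithmetical complexity, with exact formulas for some slopes [CF]. Salimov [Sa] constructed words of superpolynomial, subexponential arithmetical complexity. For automatic words, Konieczny and Müllner [KM] proved $a_w(n)=r^ne^{o(n)}$ with $r$ an integer.

For ordinary subword complexity, Greenfeld, Moreira and Zelmanov [GMZ] characterized the possible growth rates up to a coarse equivalence. I know of no comparable result for arithmetical complexity.

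### New results

**Theorem 1.** For all real $\beta>1$ and $C>0$ there is a binary Toeplitz word with $a_w(n)\sim Cn^\beta$.

A positive measurable function $f$ is *regularly varying of index $\beta$* if $f(tx)/f(x)\to t^\beta$ as $x\to\infty$, for each $t>0$.

**Theorem 2.** Let $f$ be regularly varying of index $\beta\ge2$. If $\beta=2$, assume that $f(x)/x^2$ is eventually nondecreasing and tends to infinity. Then there is a binary Toeplitz word with $a_w(n)\sim f(n)$.

For faster growth we obtain a polynomial additive error. Write $\Delta^2f(n)=f(n+1)-2f(n)+f(n-1)$.

**Theorem 3.** Suppose $\Delta^2f(n)\asymp2^{\lambda(n)}$ for large $n$, where $\lambda(x)/\log x$ is positive, nondecreasing and unbounded on some interval $[x_0,\infty)$, $x_0\ge2$. Suppose that for some $c\in(0,1)$ one of the following holds on that interval:

* **(I)** $\lambda(x)/x^{1-c}$ is nonincreasing;
* **(II)** $\lambda(x)\ge\sqrt x$, and $\lambda(x)e^{(\log x)^c}/x$ is nonincreasing.

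Then there is a binary Toeplitz word with $a_w(n)=f(n)+O(n^2\log n)$.

For example, $a_w(n)=e^{\sqrt n}+O(n^2\log n)$ is possible.

A *logarithmico-exponential function* is a function, defined for large $x$, that is built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$.

**Theorem 4.** Let $f$ be logarithmico-exponential with $f(x)/x^2\to\infty$. The following are equivalent.

* **(a)** Some binary word has $a_w(n)\sim f(n)$.
* **(b)** Some binary Toeplitz word has $a_w(n)\sim f(n)$.
* **(c)** Either $f(x)\sim2^x$, or $\log f(x)\le xe^{-(\log x)^c}$ for some $c>0$ and all large $x$.

The implication (a)⇒(c) uses the quasipolynomial Szemerédi bound of the 2026 preprint [OA], stated in Section 6. Nothing else depends on that preprint. Between linear and quadratic growth we realize all power laws, but we do not classify the other possible rates.

Section 2 proves Theorem 1 for $\beta\le2$. The case $\beta>2$ is contained in Theorem 2. We write $x_+=\max(x,0)$, and "progression" means a finite arithmetic progression of integers.

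## 2. Exponents between 1 and 2

We use the Toeplitz construction of [CFP], but with infinitely many primes, each used once. Let $Q=\{q_1<q_2<\cdots\}$ be an infinite set of odd primes, and put
$$w_Q(m)=\min\{j:q_j\nmid m\}\bmod 2.$$
This is a Toeplitz word. Call a finite word *almost constant* if all its letters but at most one are equal. A bar denotes the exchange of $0$ and $1$.

**Lemma 5.** For $n\ge3$,
$$a_{w_Q}(n)=2n+2+\sum_{M>1}\big[(n-M)_++2(n-2M)_+-2(n-3M)_+\big],\tag{1}$$
where $M$ runs over the squarefree products of primes of $Q$. Every $z\in\mathcal A_n(w_Q)$ is constant outside one residue class of odd modulus at least $3$. If both $z$ and $\bar z$ lie in $\mathcal A_n(w_Q)$, then $z$ is almost constant.

*Proof.* For a finite set $S$ of indices, let $M_S=\prod_{j\in S}q_j$. For $M_S\nmid i$, let $\theta_S(i)$ be the parity of the least $j\in S$ with $q_j\nmid i$.

Let $W_\emptyset$ be the set of almost constant words. For $S\ne\emptyset$, put $b=(1+\max S)\bmod2$. Let $W_S$ consist of the finite words $z=z_0z_1\cdots$ for which there is a class $t\bmod M_S$, whose positions we call *holes*, such that:

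* $z_i=\theta_S(i-t)$ outside the holes;
* the holes contain at least two letters $b$ and at most one letter $\bar b$.

We show that $\bigcup_n\mathcal A_n(w_Q)$ is the disjoint union of the sets $W_S$.

*Every word of $W_S$ occurs.* Let $z\in W_S$ have length $n$. If $S=\emptyset$, regard all positions as holes and let $b$ be a majority letter. Let $i_0$ be the hole containing $\bar b$, or put $i_0=n$ if there is none. Choose $j\equiv b\pmod2$, larger than all elements of $S$, with $q_j>n$. Put $y=\prod_{l<j,\ l\notin S}q_l$. By the Chinese remainder theorem there is $x\ge1$ with
$$y\mid x,\qquad M_S\mid x+ty,\qquad q_j\mid x+i_0y,\qquad q_{j+1}\nmid x+i_0y.$$
Then $z_i=w_Q(x+iy)$ for $0\le i<n$.

*No other word occurs.* Let $z_i=w_Q(x+iy)$ for $0\le i<n$. Take the least $j\ge1$ such that $q_1\cdots q_j$ divides at most one of these $n$ terms, and put $S'=\{l<j:q_l\nmid y\}$. The other primes $q_l$ with $l<j$ divide all the terms. Hence $z_i=\theta_{S'}(i-t)$ outside some class $t\bmod M_{S'}$, and $z$ is almost constant on that class.

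Let $S$ be the shortest initial segment of $S'$ such that $z$ is almost constant on the class $t\bmod M_S$. If $S=\emptyset$, then $z\in W_\emptyset$. Otherwise both letters occur at least twice in the class $t\bmod M_{S\setminus\{\max S\}}$. All letters $b$ of that class lie in the class $t\bmod M_S$. Thus $z\in W_S$.

*The word determines $S$ and $t$.* Let $z\in W_S$ with $S\neq\emptyset$. Let $a$ be the parity of $\min S$, let $S_1$ be the longest initial segment of $S$ whose elements have parity $a$, and put $m=M_{S_1}$. Outside the class $t\bmod m$ all letters equal $a$. As $z$ has two holes, $aa$ is a factor of $z$, whereas $\bar a\bar a$ is not.

The letter $\bar a$ occurs at least twice, and the least distance between its occurrences is $m$ or $2m$. If $S=S_1$, this follows from the condition on the holes. Otherwise it follows from $\theta_S(m)=\theta_S(2m)=\bar a$.

So $z\notin W_\emptyset$. Since $m$ is odd, $z$ determines $m$, hence $S_1$, and also $t\bmod m$. The restriction of $z$ to this class belongs to $W_{S\setminus S_1}$, so induction on the length determines $S$ and $t$. Moreover $\bar z$ does not occur: it would give the same $m$ with the opposite $a$, but $m$ determines $a$. This also proves the last two assertions of the lemma.

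*Counting.* The number of ways to fill $r$ holes is $0,0,1$ for $r=0,1,2$, and $r+1$ for $r\ge3$. This equals $g(r)$, where
$$g(r)=(r-1)_++2(r-2)_+-2(r-3)_+.$$
Since $g$ is linear between consecutive integers, summing over $t$ gives $M_S\,g(n/M_S)$. Finally, $W_\emptyset$ has $2n+2$ words of length $n$. ∎

We use the following case of Diamond's theorem ([Di]; see [DV, Theorem 1.1]). *If a sequence of real numbers greater than $1$ has counting function $x/\log x+O(x/\log^2x)$, then its finite products with repetitions allowed, counted with multiplicity, have counting function asymptotic to a positive multiple of $x$.*

**Lemma 6.** Let $0<\alpha\le1$. For every sufficiently small $\kappa>0$ there is a set $Q$ of odd primes whose squarefree products have counting function $N_Q(x)\sim\kappa x^\alpha$.

*Proof.* Let $Q_0$ be the set of primes at which $\lfloor\sum_{2<p\le x}p^{\alpha-1}\rfloor$ jumps, the sum being over primes. All jumps equal $1$. By the prime number theorem,
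$$|Q_0\cap[1,x]|=\frac{x^\alpha}{\alpha\log x}+O\Big(\frac{x^\alpha}{\log^2x}\Big).$$
Apply Diamond's theorem to the numbers $q^\alpha$, $q\in Q_0$. It shows that the integers composed of primes of $Q_0$ have counting function asymptotic to $\kappa_0x^\alpha$, with $\kappa_0>0$.

Let $E\subset Q_0$ satisfy $\sum_{q\in E}q^{-\alpha}<\infty$, and put $Q=Q_0\setminus E$. Then
$$\prod_{q\in Q}(1+q^{-s})=D(s)\prod_{q\in Q_0}(1-q^{-s})^{-1},\qquad D(s)=\prod_{q\in Q_0}(1-q^{-2s})\prod_{q\in E}(1+q^{-s})^{-1}.$$
The Dirichlet series $D$ converges absolutely at $\alpha$. Dominated convergence therefore gives $N_Q(x)\sim\kappa_0D(\alpha)x^\alpha$.

The series $\sum_{q\in Q_0}\log(1+q^{-\alpha})$ diverges and its terms tend to zero, so every positive number is the sum of a subseries. Hence $D(\alpha)$ can be any sufficiently small positive number. ∎

*Proof of Theorem 1 for $\beta\le2$.* Put $\alpha=\beta-1$ and take $Q$ from Lemma 6. Since $\sum_{M\ge1}(n-rM)_+=\int_0^nN_Q(x/r)\,dx$, formula (1) gives
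$$a_{w_Q}(n)\sim\frac{\kappa}{\beta}\,(1+2\cdot2^{-\alpha}-2\cdot3^{-\alpha})\,n^\beta.$$
This realizes all sufficiently small $C$. It remains to multiply the constant by an arbitrarily large power of $2$.

Let $u$ be the indicator word of the multiples of $2^k$, and put $w=w_Q+u\bmod2$. This is a Toeplitz word. Let $n\ge3\cdot2^k$. The set $\mathcal A_n(u)$ consists of the zero word and the indicators of the residue classes modulo $1,2,\dots,2^k$. It has $2^{k+1}$ elements.

Any occurrence $(x,y)$ of a word in $w_Q$ persists when $x$ and $y$ change by multiples of a suitable odd number. The Chinese remainder theorem thus gives $\mathcal A_n(w)=\mathcal A_n(w_Q)+\mathcal A_n(u)$.

Suppose $z+u_1=z'+u_2$, with $z,z'\in\mathcal A_n(w_Q)$ and distinct $u_1,u_2\in\mathcal A_n(u)$. Then $z+z'$ has period $2^k$ and is constant outside two classes of odd moduli at least $3$. Each of these classes contains at most one of $i,\ i+2^k,\ i+2^{k+1}$. Hence $z+z'$ is constant. So $z'=\bar z$, and $z$ is almost constant by Lemma 5. Consequently
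$$a_w(n)=2^{k+1}a_{w_Q}(n)+O_k(n).\qquad∎$$

## 3. From families of finite sets to Toeplitz words

An *affine copy* of a finite set $T\subset\mathbb Z$ is a subset of $\mathbb Z$ that is the image of $T$ under an invertible affine map of $\mathbb Q$. A family $\mathcal D$ of finite subsets of $\mathbb Z$ is *closed* if it contains all sets of size at most two and is closed under taking subsets and affine copies. Let $p_{\mathcal D}(n)$ be the number of its members contained in $[0,n)$.

**Proposition 7.** For every closed family $\mathcal D$ and every positive function $\omega(n)\to\infty$, there is a binary Toeplitz word with
$$p_{\mathcal D}(n)\le a_w(n)\le p_{\mathcal D}(n)+O(n^2\omega(n)).$$

*Proof.* List the nonempty members of $\mathcal D$ contained in $\mathbb Z_{\ge0}$ as $S_1,S_2,\dots$, each infinitely often. Choose positive integers $e_j$ such that $e_{j+1}\ge6e_j$, $\ 2\max S_j<2^{e_j/2}$, and
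$$(|S_1|+\dots+|S_j|)^2\le\omega(n)\quad\text{for all }n\ge2^{e_j/2}.$$
Put
$$X_j=\bigcup_{s\in S_j}\big(2^{e_j}+2^{2e_j}s+2^{3e_j}\mathbb Z\big).$$
We call these residue classes the *balls* of $X_j$, and the numbers $2^{e_j}+2^{2e_j}s$ their *centres*. Let $w$ be the indicator word of $\bigcup_jX_j$, and let $v$ be the $2$-adic valuation. All elements of $X_j$ have valuation $e_j$. Thus $w(m+t2^{3v(m)+1})=w(m)$ for all $t\ge0$, and $w$ is Toeplitz.

Identify a binary word with the set of positions of its ones. If $S_j\subset[0,n)$ and $2^{e_j}\ge n$, then $x=2^{e_j}$, $y=2^{2e_j}$ produces $S_j$. The odd numbers produce the empty set. This proves the lower bound.

For the upper bound, fix $n$. Call $j$ *early* if $2^{e_j/2}\le n$, and *late* otherwise. There are at most $\sqrt{\omega(n)}$ centres with early indices. Given $x,y$, put
$$T_j=\{0\le i<n:x+iy\in X_j\},\qquad T=\bigcup_jT_j.$$
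We first note that
$$\text{if $j$ is late and }|T_j|\ge2,\text{ then }T=T_j.\tag{2}$$
Indeed, in that case $v(y)\ge2e_j-\log_2n>e_j$, so all the terms have valuation $e_j$.

We count the possible sets $T\notin\mathcal D$. Such a set has at least three elements. Let $j$ be the largest index with $T_j\ne\emptyset$.

*Case 1: the progression meets at least two balls of $X_j$.* For $i\in T_j$, let $s(i)\in S_j$ label the ball containing $x+iy$. Choose distinct $i_1,i_2\in T_j$ with $r=v(i_2-i_1)$ minimal. Then $s(i_1)\ne s(i_2)$. For every $i\in T_j$,
$$(i_2-i_1)(s(i)-s(i_1))\equiv(i-i_1)(s(i_2)-s(i_1))\pmod{2^{e_j}}.$$
If $j$ were late, the two sides would differ by at most $2n\max S_j<2^{e_j}$, so they would be equal. By (2), $T$ would then be an affine copy of a subset of $S_j$, contrary to $T\notin\mathcal D$. So $j$ is early.

Let $z_1,z_2$ be the centres corresponding to $i_1,i_2$. Then $r\le v(z_2-z_1)\le5e_j/2$. By linear interpolation, the data $(i_1,i_2,z_1,z_2)$ determine $x+iy$ modulo $2^{3e_j}$ whenever $i\equiv i_1\pmod{2^r}$. This class contains $T_j$, so the data determine $T_j$.

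The same data determine every $x+iy$ modulo $2^{3e_j-r}$. Since $3e_j-r\ge3e_l$ for all $l<j$, they determine every earlier $T_l$. This case therefore gives at most $n^2\omega(n)$ sets.

*Case 2: the progression meets exactly one ball of $X_j$.* Then $T_j$ is the intersection of $[0,n)$ with a class modulo $2^{(3e_j-v(y))_+}$. If $T=T_j$, there are $O(n)$ possibilities.

Otherwise let $l<j$ be the next largest index with $T_l\ne\emptyset$. Take $i_0\in T_j$ and $i_1\in T_l$, and let $z$ be the centre corresponding to $i_1$. Then
$$x+i_0y\equiv0,\qquad(i_1-i_0)y\equiv z\pmod{2^{3e_l}}.\tag{3}$$
In particular, $v(y)=e_l-v(i_1-i_0)$. If $l$ were late, all terms would have valuation greater than $e_l/2$, so no earlier $X_{l'}$ would be met. Then (2) would give $|T|=2$. So $l$ is early.

By (3), the data $(i_0,i_1,z)$ determine $v(y)$ and the odd part of $y$ modulo $2^{2e_l}$. For $l'\le l$, we have $x+iy\in X_{l'}$ if and only if $(i-i_0)y\in X_{l'}$. Whether a nonzero integer lies in $X_{l'}$ depends only on its valuation and on its odd part modulo $2^{2e_l}$. Thus the data determine $T\setminus T_j$.

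Finally, $T_j=\{i_0\}$ if $j$ is late, by (2). If $j$ is early, then $T_j$ is determined by $j$, $i_0$ and $v(y)$. This case gives $O(n^2\omega(n))$ sets. ∎

The *height* of a set with at least two elements is its diameter divided by the gcd of its differences. Height is the same for affine copies and does not increase on passing to subsets. A set of height $h$ lies in a progression with $h+1$ terms.

Call a set *primitive* if its minimum is $0$ and its gcd is $1$. The only primitive affine copies of a primitive set are itself and its mirror image. Let $\nu_{\mathcal D}(h)$ be the number of primitive members of $\mathcal D$ of height $h$. Counting their dilates and translates gives
$$p_{\mathcal D}(n)=1+n+\sum_{h\ge1}\nu_{\mathcal D}(h)\sum_{m\ge1}(n-mh)_+,\qquad\Delta^2p_{\mathcal D}(n)=\sum_{h\mid n}\nu_{\mathcal D}(h).\tag{4}$$

## 4. Proof of Theorem 2

Put $F(x)=f(x)/x^2$. A regularly varying function of positive index is asymptotic to a nondecreasing one [BGT, Theorem 1.5.3]. So we may assume that $F$ is nondecreasing.

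The inner sum in (4) equals $(n^2/h)\Psi(h/n)$, where
$$\Psi(t)=t\sum_{m\ge1}(1-mt)_+,\qquad\Psi(0)=\tfrac12.$$
The function $\Psi$ is continuous, is positive on $[0,1)$, and vanishes for $t\ge1$.

**A base family.** We construct a closed family $\mathcal S$ with $p_{\mathcal S}=o(f)$. For each large prime $h$ we also construct $\gg h^{\beta-2+\eta}$ *candidates*, where $\eta>0$ is fixed. These are primitive sets of height $h$ that are not in $\mathcal S$, but all of whose proper subsets are. Put $k=\lfloor\beta\rfloor$.

If $\beta=2$ or $\beta\notin\mathbb Z$, let $\mathcal S$ consist of the sets of size at most $k$. The candidates are all $(k+1)$-subsets of $[0,h]$ containing $0$ and $h$. They are primitive because $h$ is prime, and there are $\gg h^{k-1}$ of them.

If $\beta=k\ge3$, keep only those of these $(k+1)$-sets whose first and last gaps are at most $h^{2/3}$. There are $\gg h^{k-5/3}$ of them. Let $\mathcal S$ consist of the sets of size less than $k$ and the affine copies of $k$-subsets of candidates.

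A $k$-subset of a candidate has diameter at least $h/2$ and a gap at most $h^{2/3}$. If its height is $e\le h$, its primitive copies therefore have a gap at most $2eh^{-1/3}\le2e^{2/3}$. There are $O(e^{k-7/3})$ primitive $k$-sets of height $e$ with such a gap. By (4), $p_{\mathcal S}(n)=O(n^{k-1/3})=o(f(n))$.

**Adding candidates.** Fix $\kappa>0$. We add candidates to $\mathcal S$, each together with its affine copies. This preserves closedness. Let $V(x)$ be the sum of $1/h$ over the added primitive sets of height $h\le x$. Go through the candidates by increasing height $h$, and add each one provided that $V(h)\le\kappa F(h)$ remains true. Call the resulting family $\mathcal D$. Then $V(x)\le\kappa F(x)$.

Fix $\varepsilon\in(0,1)$. By the prime number theorem, adding all candidates with heights in $[(1-\varepsilon)x,x]$ would contribute $\gg_\varepsilon x^{\beta-2+\eta}/\log x$ to $V(x)$. For large $x$ this exceeds $\kappa F(x)=x^{\beta-2+o(1)}$. So some candidate with height $h$ in that interval was rejected, and
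$$V(x)\ge\kappa F(h)-2/h\ge\kappa F((1-\varepsilon)x)-1.$$
Hence $V\sim\kappa F$.

The probability measures on $[0,1]$ with distribution functions $V(nt)/V(n)$ thus converge weakly to the measure $\tau$ with distribution function $t^{\beta-2}$. For $\beta=2$ this is the point mass at $0$. By (4),
$$p_{\mathcal D}(n)=p_{\mathcal S}(n)+n^2\int_0^n\Psi(x/n)\,dV(x)\sim\kappa f(n)\int\Psi\,d\tau.$$
Choose $\kappa=1/\int\Psi\,d\tau$ and apply Proposition 7 with $\omega=\sqrt F$. This proves Theorem 2 and completes the proof of Theorem 1. ∎

## 5. Intermediate growth

We again construct a small base family to which many sets can be added. The main task is to find a large set that has few points on every shorter progression.

### 5.1. A Behrend–Rankin lemma

The following lemma adapts the digit construction of Behrend [Be] and Rankin [Ra].

**Lemma 8.** Fix $j\ge1$. For $N$ prime and $2\le\ell<N$, there is $A_0\subset\mathbb Z/N\mathbb Z$ of density at least $\exp(-O_j((\log N)^{1/j}\log\ell))$ that contains at most $2^j$ terms of any sequence $x,x+y,\dots,x+(\ell-1)y$ with $y\ne0$.

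*Proof.* A function $\phi$ on a set of integers $T\subset[0,\ell)$ agrees with a real polynomial of degree at most $D$ exactly when it satisfies the Vandermonde relation $\sum\gamma_t\phi(t)=0$ on each $(D+2)$-subset of $T$. Here the $\gamma_t$ are integers with $\sum\gamma_t=0$. There is an integer $M=\ell^{O_j(1)}$ with $\sum|\gamma_t|\le M$ for all these relations with $D\le2^j$. Consequently,
$$\text{if }\lfloor M\phi(t)/b\rfloor\text{ is constant on }T,\text{ then }\Big|\sum\gamma_t\phi(t)\Big|<b.\tag{5}$$

Put $s=\lceil(\log N)^{1/j}\rceil$, $N_0=N$, $b_i=\lceil N_i^{1/s}\rceil$ and $N_{i+1}=sb_i^2$. Since $\log N_{i+1}\le(2/s)\log N_i+\log(4s)$, we have $\log N_j=O_j(s)$.

Given $u_0\in[0,N)$, define $u_{i+1}\in[0,N_{i+1})$ to be the sum of the squares of the $s$ digits of $u_i$ in base $b_i$. Colour $u_0$ by the following data:

* $\lfloor Mu_0/N\rfloor$;
* $\lfloor Md/b_i\rfloor$ for each digit $d$ of each $u_i$ with $i<j$;
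* $u_j$.

There are at most $M^{js+1}N_j=\exp(O_j(s\log\ell))$ colours. Let $A_0$ be a largest colour class.

Suppose $T=\{0\le t<\ell:x+ty\in A_0\}$ has more than $2^j$ elements. Let $u_0(t)\in[0,N)$ represent $x+ty$. The relations for $D=1$ hold modulo $N$, hence in $\mathbb Z$ by (5). So $u_0$ agrees on $T$ with a linear polynomial, which is nonconstant because $y\neq0$.

Suppose that $i<j$ and that $u_i$ agrees on $T$ with a nonconstant polynomial of degree at most $2^i$. Expand a relation for $D=2^i$ by digits, as $\sum_r\Gamma_rb_i^r=0$. By (5), the integers $\Gamma_r$ satisfy $|\Gamma_r|<b_i$, so they all vanish. Thus each digit agrees on $T$ with a polynomial of degree at most $2^i$. These polynomials are not all constant, so the sum of their squares is nonconstant, of degree at most $2^{i+1}$.

By induction, $u_j$ agrees on $T$ with a nonconstant polynomial of degree at most $2^j$. But $u_j$ is constant on $T$, a contradiction. ∎

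### 5.2. A set that is sparse on progressions

Let $\lambda$ be as in Theorem 3. For a large integer $H$, put $L=\log H$ and $\delta=\lambda(H)/H$, and let
$$(\sigma,\ell)=\begin{cases}(c,\ \lfloor H^{c/10}\rfloor)&\text{in case (I)},\\(cL^{c-1},\ \lfloor L^7\rfloor)&\text{in case (II)}.\end{cases}$$
Set
$$R=\ell^5,\qquad J=\lceil210L/\sigma\rceil,\qquad K=\lfloor\lambda(H)-\tfrac12\log_2R\rfloor.$$
The hypotheses, with the concavity of $t^c$ in case (II), give
$$\lambda(m)\ge\delta m(H/m)^\sigma\qquad(x_0\le m\le H).\tag{6}$$
In both cases $H^\sigma$ grows faster than every power of $L$, and
$$\delta=O(H^{-\sigma}),\qquad R\le H^{\sigma/2},\qquad\sigma\ge1/L,\qquad J\le\ell,\qquad J=o(\sigma\lambda(\ell)).\tag{7}$$
The first estimate is (6) at $m=x_0$. The last follows from $\lambda(x)/\log x\to\infty$ in case (I), and from $\lambda(\ell)\gg L^{7/2}$ in case (II).

Since $\lambda$ is nondecreasing and $\lambda(x)/x$ is nonincreasing, we have $|\lambda(x)-\lambda(H)|\le\delta|x-H|$. Therefore
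$$\lambda(H+O(R))=\lambda(H)+o(1).\tag{8}$$

**Lemma 9.** There is a constant $k$ such that, for all large $H$, some $K$-element set $G\subset[-R,H+R]$ contains $-1$ and $-2$ and has the following property. Every progression $P$ with $m\le H$ terms satisfies
$$|G\cap P|\le\begin{cases}k&\text{if }m\le\ell,\\\lambda(m)-10L&\text{if }m>\ell.\end{cases}$$

*Proof.* **Step 1: a host set.** Call a progression in $[1,H]$ *long* if it has at least $H^{0.9}$ terms, or if it is an initial or final segment of $[1,H]$ with at least $H^{\sigma/2}$ terms. We construct $A\subset[1,H]$ and $\rho=H^{-o(\sigma)}$ such that
$$|A\cap P|=(1+O(L^{-2}))\rho|P|\quad\text{for all long }P.\tag{9}$$

In case (I), take $A=[1,H]$ and $\rho=1$.

In case (II), fix $j>1/c$ and a prime $N\in(H,2H]$. Take $A_0$ from Lemma 8, and let $\rho$ be its density. Then $\rho=e^{-o(L^c)}=H^{-o(\sigma)}$. Choose $x,y\in\mathbb Z/N\mathbb Z$ independently and uniformly, and put
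$$A=\{i\in[1,H]:x+iy\in A_0\}.$$
The events $i\in A$ are pairwise independent. By Chebyshev's inequality, for a fixed set $P$, the number $|A\cap P|$ differs from $\rho|P|$ by more than $L^{-2}\rho|P|$ with probability at most $L^4/(\rho|P|)$. Apply this to the following sets:

* the interval $[1,H]$, and its $O(L^3)$ initial and final segments of lengths $\lceil H^{\sigma/2}(1+L^{-2})^i\rceil$, $i\ge0$;
* the $O(H^{0.3})$ pieces obtained by cutting each residue class in $[1,H]$, of each modulus at most $2H^{0.1}$, into consecutive pieces of $\lfloor H^{0.8}\rfloor$ terms, discarding remainders.

The total probability of failure tends to zero. The first family gives (9) for long segments, by monotonicity. A progression with at least $H^{0.9}$ terms is a union of pieces and $O(H^{0.8})$ further terms, so the second family gives (9) for it.

Fix a successful choice with $y\ne0$. Then $A$ meets every progression with at most $\ell$ terms in at most $2^j$ points.

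**Step 2: a random subset.** By (7), $K-2J=(1+o(\sigma))\delta H$ and $\delta=o(\rho)$. So we can choose a uniformly random subset $Y\subset A$ of size $K-2J$. For a progression $P\subset[1,H]$, let $\mu(P)$ be the mean of $|Y\cap P|$. By (9),
$$\mu(P)\le2\delta|P|/\rho\ \text{ always},\qquad\mu(P)=(1+o(\sigma))\delta|P|\ \text{ for long }P.\tag{10}$$

A hypergeometric variable of mean $\mu$ deviates from its mean by at least $t$ with probability at most $2\exp(-t^2/(2\mu+t))$ [JLR, Theorems 2.1 and 2.10]. For $t=\sigma\mu/10+100L/\sigma$ we have $2\mu+t\le21t/\sigma$, so this probability is at most $2H^{-4}$. There are at most $H^3$ progressions in $[1,H]$. With probability tending to one, all of them satisfy
$$\big||Y\cap P|-\mu(P)\big|\le\sigma\mu(P)/10+100L/\sigma.\tag{11}$$

In case (I), the probability that some progression with at most $\ell$ terms contains $k_0=\lceil4/c\rceil$ points of $Y$ is at most $H^3(\ell\delta)^{k_0}=o(1)$. In both cases we may therefore fix $Y$ satisfying (11) and meeting such progressions in a bounded number of points.

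**Step 3: two end clusters.** There is a $J$-element set $E\subset[1,R]$ that contains $1$ and $2$ and has no three points in a progression with $\ell$ terms. It can be chosen greedily, since at each step at most $4J^2\ell^2<R$ points are forbidden. Put
$$G=(-E)\cup Y\cup(H+E).$$
Then $|G|=K$, and the required bound for $m\le\ell$ holds.

**Step 4: the bound for $\ell<m\le H$.** Put $P'=P\cap[1,H]$ and $m'=|P'|$.

Suppose first that $m'\le2H/3$. If $m'<H^{0.9}$, then (10), with (6) applied to $\min(m,H^{0.9})$, gives
$$\mu(P')\le2\rho^{-1}H^{-\sigma/10}\lambda(m)=o(\lambda(m)).$$
If $m'\ge H^{0.9}$, then (10) and (6) give $\mu(P')\le(1+o(\sigma))(2/3)^\sigma\lambda(m)$. Since $(2/3)^\sigma\le1-\sigma/3$, in either case $\mu(P')\le(1-\sigma/4)\lambda(m)$. Now (11) and (7) yield
$$|G\cap P|\le(1-\sigma/10)\lambda(m)+3J\le\lambda(m)-10L.$$

Suppose next that $m'>2H/3$. Then $P$ is an interval with at most $H$ terms, so it misses one end cluster entirely. Put $t=H-m'$. The set $[1,H]\setminus P$ consists of an initial and a final segment, of total length $t$. Each such segment $I$ satisfies
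$$|Y\cap I|\ge(1-\sigma/4)\delta|I|-100L/\sigma.$$
For long $I$ this follows from (10) and (11). For other $I$ the right side is negative. Hence
$$|G\cap P|\le K-J-(1-\sigma/4)\delta t+200L/\sigma\le\lambda(H)-(1-\sigma/4)\delta t-10L.$$
On the other hand, (6) and $\log(H/m')\ge t/H$ give
$$\lambda(m)\ge\lambda(m')\ge\delta m'(1+\sigma t/H)\ge\lambda(H)-(1-2\sigma/3)\delta t.$$
These two inequalities prove the bound. ∎

### 5.3. Proof of Theorem 3

Take $H_1$ large and put $H_{i+1}=H_i+R(H_i)$. Below, $H$ runs through this sequence, and $R,K,\ell,G$ are the objects attached to $H$. The function $R$ is nondecreasing, and $R(H_{i+1})\sim R(H_i)$. So the intervals $[H+4R,H+6R]$ cover all large integers, and each integer lies in $O(1)$ of the intervals $[H,H+6R]$.

**The base family.** Consider the sets
$$T\subset G\cup\{x,y\},\qquad-5R\le x<-R,\qquad H+R<y\le H+5R.\tag{12}$$
Let $\mathcal S$ consist of all sets of size at most two, together with the affine copies of those sets (12) that have height less than $H$ or omit at least one of $x,y$. This family is closed. We claim that
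$$\nu_{\mathcal S}(h)=o(2^{\lambda(h)}).\tag{13}$$

First consider the sets $T$ of height $h$ that come from some $H>h$. Such a set lies in a progression $P$ with $h+1\le H$ terms and the same endpoints.

If $h+1\le\ell$, then $|T|\le k+2$ by Lemma 9. Altogether there are only $O(h^k)=o(2^{\lambda(h)})$ primitive sets of height $h$ that are so small.

If $h+1>\ell$, there are $O(H^4)$ choices of $(P,x,y)$. By Lemma 9, each gives $O(2^{\lambda(h+1)-10\log H})=O(2^{\lambda(h)}H^{-6})$ sets. The sum over $H>h$ is $O(2^{\lambda(h)}/h)$.

Now consider $H\le h$. Then $T$ omits $x$ or $y$, so its diameter is at most $H+6R<2h$. Its diameter therefore equals $h$, and $H\le h\le H+6R$. There are $O(1)$ such $H$. Given $H$, $h$ and $T\cap G$, there are at most three possibilities for $T$, because an additional endpoint is determined by the diameter. By (8), each such $H$ contributes
$$O(2^K)=O(2^{\lambda(h)}R^{-1/2})=o(2^{\lambda(h)}).$$
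This proves (13).

**Candidates.** For large $h$, fix $H$ with $H+4R\le h\le H+6R$. A *candidate of height $h$* is a translate $T-x$ of a set (12) of height $h$ with $x,y\in T$ and $y-x=h$.

There are at least $R$ admissible pairs $(x,y)$. For each pair, all sets (12) containing $x,y,-1,-2$ and $\min G$ give candidates. These candidates are distinct, since the second smallest element of $T-x$ determines $x$. The number of candidates is thus at least
$$R\,2^{K-3}\gg R^{1/2}2^{\lambda(h)},$$
which exceeds $\Delta^2f(h)$ for large $h$.

A proper subset of a candidate either omits an endpoint, or has height at most $h/2<H$, or is a smaller candidate of height $h$. In the first two cases it lies in $\mathcal S$.

We may therefore add the candidates of height $h$ to any closed family containing $\mathcal S$, one at a time in order of size, each with its affine copies. Every step preserves closedness, raises $\nu(h)$ by at most $2$, and leaves the other values of $\nu$ unchanged.

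**Choosing how many to add.** Fix $C_1$ such that $\nu_{\mathcal S}(e)$ and $\Delta^2f(e)$ are at most $C_12^{\lambda(e)}$ for all large $e$. Start from $\mathcal S$. For $h=h_0,h_0+1,\dots$ in turn, add candidates of height $h$ until
$$\Delta^2f(h)-2<\sum_{e\mid h}\nu(e)\le\Delta^2f(h).\tag{14}$$
There are enough candidates, so we need only check that the sum is not already too large when stage $h$ begins.

By induction, $\nu(e)\le C_12^{\lambda(e)}$ for all large $e<h$. The monotonicity of $\lambda(x)/\log x$ gives $2^{\lambda(h/m)}\le2^{\lambda(h)}m^{-\lambda(h)/\log_2h}$ whenever $h/m\ge x_0$. At the start of stage $h$, the sum is therefore at most
$$\nu_{\mathcal S}(h)+O(1)+C_12^{\lambda(h)}\sum_{m\ge2}m^{-\lambda(h)/\log_2h}=o(2^{\lambda(h)}).$$
This bound does not depend on $h_0$. So the construction succeeds if $h_0$ is large enough.

Let $\mathcal D$ be the resulting closed family. By (4) and (14), $\Delta^2(p_{\mathcal D}-f)$ is bounded. Hence $p_{\mathcal D}(n)=f(n)+O(n^2)$. Proposition 7 with $\omega(n)=\log(n+1)$ completes the proof. ∎

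## 6. The obstruction and the classification

Let $r_k(n)$ be the largest size of a subset of $[1,n]$ containing no $k$-term progression. We use the Sauer–Shelah lemma: a family of subsets of an $n$-set that shatters no set of size $r+1$, where $1\le r\le n$, has at most $(en/r)^r$ members.

**Proposition 10.** If $w$ is a word on $d$ letters and $a_w(k)<2^k$ for some $k\ge3$, then
$$\log a_w(n)\le d\,r_k(n)\log\frac{en}{r_k(n)}.$$

*Proof.* Let $u$ be the indicator word of one letter of $w$. Then $a_u(k)<2^k$. The restriction of a word of $\mathcal A_n(u)$ to a $k$-term progression lies in $\mathcal A_k(u)$. So $\mathcal A_n(u)$ shatters no such progression, and hence no set of size greater than $r_k(n)$. Apply the Sauer–Shelah lemma and multiply the bounds over the $d$ letters. ∎

Gowers's bound $r_k(n)\ll_k n/(\log\log n)^{c_k}$, with $c_k>0$ [Go], already shows that no word has $a_w(n)\sim\exp(n/\log\log\log n)$. For the sharp threshold we use [OA, Theorem 1.1]: *for each $k\ge3$ there are $C_k,c_k,\varepsilon_k>0$ such that*
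$$r_k(n)\le C_kn\exp(-c_k(\log n)^{\varepsilon_k})\qquad(n\ge2).\tag{15}$$

*Proof of Theorem 4.* Logarithmico-exponential functions are closed under differentiation, and each is eventually monotone [Ha]. In particular, each has a finite or infinite limit, and any two are eventually comparable.

The implication (b)⇒(a) is trivial.

Assume (a). If $a_w(k)=2^k$ for all $k\ge3$, then $f(x)\sim2^x$. Otherwise Proposition 10 and (15) give the second alternative of (c), with any $c\in(0,\varepsilon_k)$.

Assume (c). If $f(x)\sim2^x$, apply Proposition 7 to the family of all finite sets. Otherwise put $g=\log f$ and $\beta=\lim xg'(x)\in[2,\infty]$. If $\beta$ is finite, then $f$ satisfies the hypotheses of Theorem 2.

Suppose $\beta=\infty$. Both $g$ and $1/g'$ are $o(x)$, so their derivatives tend to zero. Thus $g'\to0$ and $g''=o(g'^2)$. It follows that $f''\sim g'^2f$, and so $x^{-2}f\le f''\le f$ eventually.

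Put $\lambda=\log_2f''$. Then $\lambda(x)/\log x$ eventually increases to infinity, and $\lambda(x)\le2xe^{-(\log x)^c}$, where we may assume $c<1$. Also $\lambda'\to0$, so $\Delta^2f(n)\sim2^{\lambda(n)}$.

If $\lambda(x)\le\sqrt x$ eventually, then $\lambda(x)/x^{2/3}$ eventually decreases to zero, and (I) holds. Otherwise $\lambda(x)\ge\sqrt x$ eventually. Then $\lambda(x)e^{(\log x)^{c/2}}/x$ eventually decreases to zero, and (II) holds. In both cases Theorem 3 gives (b). ∎
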